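# Inference for Gibbs point processes with an arbitrary unknown trend

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference for inhomogeneous Gibbs point processes usually requires a correct model for the spatial trend. Without one, interaction and inhomogeneity are widely regarded as inseparable from a single pattern. We determine when they can be separated, and how fast. For bounded repulsive pair potentials of finite range, the interaction parameter can be estimated consistently, uniformly over trends with no assumed regularity, if and only if the Fourier transform of the potential is not integrable. One formula gives the minimax rate, for all such potentials when the trend has some Sobolev smoothness and for the usual radial ones when it has none. For the Strauss process in a window of volume $n$ in dimension $d\ge2$, with no smoothness, the rate is $n^{-(d-1)/(2d)}$. An explicit estimator attains it, also applies to the Geyer model, and yields confidence intervals. In contrast, the area-interaction parameter cannot be estimated at all. No covariates, sparsity, mixing or uniqueness of the Gibbs measure are required.

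## 1 Introduction

A point pattern can depart from complete randomness because some locations are more favourable than others, or because the points interact. For trees in a forest, this is the difference between habitat and competition. A Gibbs point process (GPP) describes both effects through its Papangelou conditional intensity
$$\lambda(u,\mathbf x)=\mu(u)\,\Phi(u,\mathbf x),\tag{1.1}$$
where $\mu$ is the trend and $\Phi$ the interaction.

Standard methods put $\mu(u)=\exp\{\beta^\top z(u)\}$ for $p$ observed covariates and maximize a composite likelihood, possibly penalized (Baddeley and Turner, 2000; Daniel et al., 2018; see the review by Coeurjolly et al., 2023). Ba and Coeurjolly (2020) provided the asymptotic theory. In a window of volume $n$, they obtain asymptotic normality when $p^2/n\to0$ and a fixed number of covariates are active. However large $p$ is, the covariates must explain the trend exactly, and an unmeasured one can be mistaken for interaction.

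The underlying question is whether the interaction can be learned without modelling the trend. Bartlett (1964) showed that a cluster process can have the same law as a Poisson process in a random environment. Since then, the usual remedies have been a separation of spatial scales (Baddeley et al., 2000), a control pattern (Diggle et al., 2007), or several types of points sharing a trend (Hessellund et al., 2022).

We answer the question for one unmarked pattern, with a trend that may oscillate at every scale.

- Theorem 1 gives a necessary and sufficient condition for uniformly consistent estimation of a repulsive pair interaction.
- Theorem 2 gives the minimax rate, which is always slower than $n^{-1/2}$.
- Theorems 3 and 4 treat the Strauss, Geyer and area-interaction models. For the planar Strauss process the optimal rate is $n^{-1/4}$.

To our knowledge, no uniform consistency result or minimax rate was previously available in this setting.

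The mechanism is as follows. The density of isolated pairs is the pair interaction multiplied by an autocorrelation. Whatever the trend, that autocorrelation has an integrable Fourier transform, so it cannot imitate a jump. Conversely, a Gaussian fluctuation of the log-trend imitates any small change of potential whose Fourier transform is integrable.

Several ingredients are classical. The jump of the Strauss pair correlation underlies the cusp point method for stationary patterns (Stoyan and Grabarnik, 1991). The smoothness of radial positive definite functions goes back to Schoenberg (1938). We also use the Hubbard–Stratonovich transformation (Hubbard, 1959) and estimators built from tests (Le Cam, 1973; Birgé, 2006). M-estimation usually relies on mixing, which for GPPs is known only in parts of the parameter space (see Göbel et al., 2026). We replace it by coding and conditional centering (Besag, 1974; Jensen and Künsch, 1994; Comets and Janžura, 1998).

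Section 2 introduces the models and Section 3 the estimators. Section 4 states the results and Section 5 concludes. The proofs are in Appendices A–E.

## 2 Gibbs point processes (GPPs)

### 2.1 Background and definitions

A locally finite random set $\mathbf X\subset\mathbb R^d$ is a GPP with conditional intensity $\lambda$ if it satisfies the Georgii–Nguyen–Zessin (GNZ) formula
$$\mathbb E\sum_{u\in\mathbf X}F(u,\mathbf X\setminus u)=\mathbb E\int F(u,\mathbf X)\lambda(u,\mathbf X)\,du$$
for all measurable $F\ge0$. Applying it twice gives
$$\mathbb E\sum^{\ne}_{u,v\in\mathbf X}F(u,v,\mathbf X\setminus\{u,v\})=\mathbb E\iint F(u,v,\mathbf X)\lambda(v,\mathbf X)\lambda(u,\mathbf X\cup v)\,du\,dv.\tag{2.1}$$

For a bounded set $Q$, let $\mathsf L=\sum_{N\ge0}du_1\cdots du_N/N!$ be the reference measure on finite subsets of $Q$. The GNZ formula is equivalent to the following property (Nguyen and Zessin, 1979). Given $\mathbf X\setminus Q$, the pattern in $Q$ has an $\mathsf L$-density proportional to
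$$\prod_{i=1}^N\lambda\big(u_i,\{u_1,\dots,u_{i-1}\}\cup(\mathbf X\setminus Q)\big).\tag{2.2}$$

We work with (1.1), where $\mu\ge0$ is locally integrable and $\Phi$ has finite range and is bounded:
$$\Phi(u,\mathbf x)=\Phi(u,\mathbf x\cap B(u,R)),\tag{FR}$$
$$\Phi(u,\mathbf x)\le\bar\Phi.\tag{LS}$$
Balls are closed. We normalize by $\Phi(u,\emptyset)=1$ and assume that $\Phi(u,\{v\})=g(u-v)$. We call $g$ the *pair function*.

### 2.2 Examples

- **Pairwise models.** Here $\Phi(u,\mathbf x)=\exp\sum_{v\in\mathbf x}\psi^\top\varphi(u-v)$ with $\psi\in\mathbb R^l$.
- **Strauss model.** This is the pairwise model with $\varphi=\mathbf 1_{B(0,r)}$ and $\psi\le0$. Its pair function equals $\gamma=e^\psi$ on $B(0,r)$ and $1$ elsewhere.
- **Geyer model.** The density contains the factor $\exp\{\psi\sum_{u\in\mathbf x}\min(\sigma,N_u)\}$, where $N_u$ counts the other points within distance $r$ of $u$, and $\sigma\ge1$. Then $R=2r$, and $g$ has the Strauss form with $\gamma=e^{2\psi}$.
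- **Area-interaction model.** Here $\Phi(u,\mathbf x)=\exp\{\psi\,|B(u,r)\cap\bigcup_{v\in\mathbf x}B(v,r)|\}$ and $R=2r$.

## 3 Estimation of the interaction

### 3.1 Isolated pairs

We observe $\mathbf X$ in a window $W$. Fix a smooth probability density $\vartheta$ supported in $B(0,R)$, and set
$$w(u,\mathbf x)=\int\vartheta(u-t)\,\mathbf 1\{\operatorname{dist}(t,\mathbf x\cup W^c)>2R\}\,dt .$$
This weight is $0$ when $\operatorname{dist}(u,\mathbf x\cup W^c)\le R$, and $1$ when that distance exceeds $3R$. Its derivatives in $u$ are bounded uniformly in $\mathbf x$ and $W$.

For a bounded function $k$ supported in $B=B(0,2R)$, define
$$T(k)=\sum^{\ne}_{u,v\in\mathbf X}k(u-v)\,w_{uv},\qquad V(k)=2\sum^{\ne}_{u,v\in\mathbf X}k(u-v)^2w_{uv}^2,$$
where $w_{uv}=w(u,\mathbf X\setminus\{u,v\})\,w(v,\mathbf X\setminus\{u,v\})$. Both statistics depend only on $\mathbf X\cap W$.

### 3.2 The jump estimator

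Suppose that $g$ jumps from $\gamma$ to $1$ at distance $r$. For a bandwidth $\delta$, a radius $\rho$ and a bounded function $q$ supported in $[-3,3]$, put
$$k_{q,\rho}(h)=\frac{q\big((|h|-\rho)/\delta\big)}{\delta\,\omega_d|h|^{d-1}},$$
where $\omega_d$ is the area of the unit sphere.

Given a smoothness index $s\ge0$, let
$$\alpha=2s+\frac{d-1}2 .$$
Choose $q_+$ supported in $[2,3]$, with $\int q_+=1$ and $\int t^jq_+(t)\,dt=0$ for all integers $1\le j<\alpha$. If $s=0$ and $d\le3$, the indicator of $[2,3]$ will do. With $q_-(t)=q_+(-t)$, define
$$\hat\gamma(\rho)=\frac{T(k_{q_-,\rho})}{T(k_{q_+,\rho})}.$$
When $r$ is known we use $\hat\gamma(r)$. When we only know that $2r_0\le r\le R$, we use $\hat\gamma(\hat r)$, where $\hat r$ maximizes
$$\big|T(k_{\mathbf 1_{[-1,0]},\rho})-T(k_{\mathbf 1_{[1,2]},\rho})\big|\quad\text{over }\rho\in\delta\mathbb Z\cap[3r_0/2,R].\tag{3.1}$$

## 4 Asymptotic properties

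### 4.1 Notation and conditions

Write $\hat f(\xi)=\int f(u)e^{-2\pi i\xi\cdot u}du$, and for $a,s\ge0$ set
$$\|f\|_{A^a}=\int(1+|\xi|)^a|\hat f(\xi)|\,d\xi,\qquad\|f\|^2_{H^s}=\int(1+|\xi|)^{2s}|\hat f(\xi)|^2d\xi .$$
Thus $A^0$ is the Wiener algebra. We abbreviate $A=A^{2s}$ and define
$$K_n(\chi)=\inf\big\{\|\chi_1\|_A+\sqrt n\,\|\chi_2\|_2:\ \chi=\chi_1+\chi_2\big\}.$$

The results use the following conditions.

**(C.1)** $W=W_n$ is a cube of volume $n$.

**(C.2)** $\Phi$ is as in Section 2.1, with fixed $R$ and $\bar\Phi$.

**(C.3)** For fixed $s\ge0$ and $M\ge1$, the trend agrees on $W$ with a function $\tilde\mu$ such that $\|\tilde\mu\|^2_{H^s}\le Mn$. Moreover,
$$\int_W\mu^4\le Mn,\qquad|\{u\in W:\mu(u)<1/M\}|\le n/10 .$$

**(C.4)** $g=g_\psi=\exp(\psi^\top\varphi)$, with $\psi$ in a compact set $\Psi\subset\mathbb R^l$ with nonempty interior. The functions $\varphi_1,\dots,\varphi_l$ are known, bounded, even, zero outside $B(0,R)$ and linearly independent in $L^2$.

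**(C.5)** The model is pairwise. For some $c_0>0$ and every $\psi\in\Psi$, we have $\psi^\top\varphi\le-c_0\mathbf 1_{B(0,c_0)}$.

**(C.6)** Either $s>0$, or we are in the *radial case*: $s=0$, $d\ge2$, and each $\varphi_j$ is radial and agrees near the origin with an element of $A^0$.

**(C.7)** $d\ge2$ and $2r_0\le r\le R$ for a fixed $r_0>0$. Also $g(h)=\gamma$ for $r_0\le|h|\le r$, and $g(h)=1$ for $|h|>r$.

Under (C.4), $\|\psi\|_n=K_n(\psi^\top\varphi)$ is a norm on $\mathbb R^l$.

The notation $\sup\mathbb P$ refers to all parameters, trends and GPPs satisfying the stated conditions. Two parameter values are **confounded** if every test between them based on $\mathbf X\cap W$ errs with probability at least $1/3$, under one of the two values, for some trend satisfying (C.3). No estimator can then have error below half their distance with probability above $2/3$ for both values and all trends.

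Positive constants $\kappa$ and $c$ may change between occurrences. They depend only on the fixed quantities in the conditions and in Section 3. Throughout, $n$ is sufficiently large.

### 4.2 Main results

**Theorem 1.** *Assume (C.1)–(C.5), with $M$ large enough. There are estimators with $\sup\mathbb P(|\hat\psi_n-\psi|>t)\to0$ for every $t>0$ if and only if*
$$\int(1+|\xi|)^{2s}\,|b^\top\hat\varphi(\xi)|\,d\xi=\infty\quad\text{for every }b\in\mathbb R^l\setminus\{0\}.\tag{4.1}$$
*Sufficiency holds for every $M$ and without (C.5).*

The next theorem shows that $\|\cdot\|_n$ measures the information in the data, in every direction of the parameter space.

**Theorem 2.** *Assume (C.1)–(C.4).*

*(i) Under (C.6), there are estimators such that, for all $t>0$,*
$$\sup\mathbb P\big(\|\hat\psi_n-\psi\|_n>t\big)\le\kappa e^{-t/\kappa}+\kappa e^{-n/\kappa}.$$

*(ii) Under (C.5), with $M$ large enough, there is $c>0$ such that any $\psi_0,\psi_1\in\Psi$ with $\|\psi_0-\psi_1\|_n\le c$ are confounded.*

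For $l=1$ the minimax rate is therefore $1/K_n(\varphi)$. Since $A\cap L^2$ is dense in $L^2$, we have $K_n(\varphi)=o(\sqrt n)$, so the parametric rate is never attained.

For the jump estimator, put
$$\varepsilon_n=n^{-\alpha/(2\alpha+1)}=n^{-(4s+d-1)/(8s+2d)}.$$

**Theorem 3.** *Assume (C.1)–(C.3) and (C.7).*

*(i) If $\delta=n^{-1/(2\alpha+1)}$, then for $1\le t\le c/\varepsilon_n$,*
$$\sup\mathbb P\big(|\hat\gamma(r)-\gamma|>\kappa t\varepsilon_n\big)\le\kappa e^{-t}.$$

*(ii) If moreover $|\gamma-1|$ is bounded away from zero, the same bound holds for $\hat\gamma(\hat r)$.*

*(iii) Suppose that $\gamma>0$ is fixed, $\mu\le M$, $n\delta\to\infty$ and $n\delta^{2\alpha+1}\to0$. Put $k_\pm=k_{q_\pm,r}$. Then, along any sequence of admissible trends and GPPs,*
$$\Big\{\frac{V(k_-)}{T(k_-)^2}+\frac{V(k_+)}{T(k_+)^2}\Big\}^{-1/2}\log\frac{\hat\gamma(r)}\gamma\ \xrightarrow{d}\ \mathcal N(0,1).$$

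Taking $\gamma=1$ in (iii) gives a test of the absence of interaction that has the correct asymptotic level whatever the bounded admissible trend.

**Theorem 4.** *Assume (C.1) and (C.3), with $M$ large enough, and restrict further to trends with $\mu\le2$.*

*(i) In the Strauss model with $d\ge2$, there is $c>0$ such that any $\psi_0,\psi_1\le0$ with $|\psi_0-\psi_1|\le c\varepsilon_n$ are confounded.*

*(ii) In the area-interaction model with $s=0$, for each $\psi$ there is $\epsilon>0$ such that $\psi$ and $\psi+\epsilon$ are confounded for all large $n$.*

### 4.3 Discussion of the conditions

For $s=0$, condition (C.3) holds for every measurable trend between two positive constants. It thus covers any bounded linear predictor, with any number of observed or unobserved covariates. Random trends are handled by conditioning. The upper bounds also allow unknown interactions of order three and higher.

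To evaluate $K_n$, put $\Lambda=n^{1/(4s+d)}$ and $I_n=\int_{|\xi|\le\Lambda}(1+|\xi|)^{2s}|\hat\varphi|$. The Cauchy–Schwarz inequality and a frequency cut at $\Lambda$ give
$$cI_n\le K_n(\varphi)\le I_n+\Big(n\int_{|\xi|>\Lambda}|\hat\varphi|^2\Big)^{1/2}.$$
Take, for example, $d\ge2$ and $\varphi(h)=(1-|h|^2/R^2)_+^\eta$. Its transform oscillates with amplitude $|\xi|^{-(d+1)/2-\eta}$. The minimax rate is $n^{-(\alpha-\eta)/(2\alpha+1)}$ for $\eta<\alpha$, and $1/\log n$ for $\eta=\alpha$. For $\eta>\alpha$ there is no uniformly consistent estimator.

## 5 Discussion and conclusion

Bartlett's ambiguity has an exact boundary for pair potentials. An unknown trend can absorb the part of the potential that lies in the Wiener algebra, and it cannot absorb the rest. A Strauss or Geyer parameter can therefore be checked independently of the chosen covariates. An area-interaction parameter has meaning only relative to a model for the trend.

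The results have some limits.

- For $s=0$ outside the radial case, we prove the criterion (4.1) and the lower bound on the rate, but no matching upper bound.
- We do not prove that $\varepsilon_n$ is optimal for the Geyer model.
- Our least favourable trends vanish on thin corridors. Those used for Theorems 1 and 2 are also unbounded.
- We have not studied numerical performance. Isolated pairs are scarce in dense patterns, and the jump estimator needs coordinates accurate to order $\delta$.

## Appendix A. Auxiliary lemmas

The weight $1+|\xi|$ is submultiplicative, so
$$\|f\|_\infty\le\|f\|_A,\qquad\|f_1f_2\|_A\le\|f_1\|_A\|f_2\|_A,\qquad\|f_1f_2\|_{H^s}\le\|f_1\|_A\|f_2\|_{H^s}.\tag{A.1}$$

Two further standard facts follow from the Leibniz rule and interpolation. Multiplication by a function with bounded derivatives up to order $\lceil s\rceil$ is bounded on $H^s$. Also, $\|\sum f_i\|_{H^s}^2\le\kappa\sum\|f_i\|^2_{H^s}$ when the $f_i$ are supported in distinct cubes of a fixed grid.

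Let $J(|\xi|)$ be the Fourier transform of the uniform probability on the unit sphere. For $d\ge2$ (Sogge, 1993, Theorem 1.2.1),
$$J(t)=\sum_\pm e^{\pm2\pi it}b_\pm(t),\qquad|b^{(m)}_\pm(t)|\le\kappa_m(1+t)^{-(d-1)/2-m}.\tag{A.2}$$

Define the random functions
$$f(u)=\mu(u)w(u,\mathbf X),\qquad Y(h)=\frac1n\int f(u)f(u+h)\,du,$$
and let $\bar Y$ be the average of $Y$ over rotations.

**Lemma 1.** *Under (C.1)–(C.3), there are constants $\kappa_1,c_1>0$ such that $\|Y\|_A\le\kappa_1$ always, and the event $\mathcal E=\{Y\ge c_1\text{ on }B\}$ has probability at least $1-e^{-cn}$.*

*Proof.* We have $\hat Y=|\hat f|^2/n$ and $f=\tilde\mu\,w(\cdot,\mathbf X)$. Hence $\|Y\|_A=\|f\|_{H^s}^2/n\le\kappa_1$.

Cover at least $9/10$ of $W$ by disjoint cubes $Q\subset W$ of a fixed side. Choose the side so that $Q^\circ=\{u:\operatorname{dist}(u,Q^c)>5R\}$ has volume at least $3|Q|/4$. Call $Q$ good if
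$$|Q\cap\{\mu<1/M\}|\le|Q|/4\quad\text{and}\quad\int_Q\mu\le\kappa_0 .$$
By (C.3) and Markov's inequality, the good cubes have total volume at least $4n/10$ when $\kappa_0$ is large.

By (2.2) and (LS), a good cube is empty with probability at least $e^{-\bar\Phi\kappa_0}$, given the pattern outside it. The number of empty good cubes therefore dominates a binomial variable. It exceeds $cn$ with probability at least $1-e^{-cn}$.

Let $Q$ be good and empty, and let $h\in B$. For $u\in Q^\circ$ we have $w(u,\mathbf X)=w(u+h,\mathbf X)=1$. Both $\mu(u)$ and $\mu(u+h)$ are at least $1/M$ on a subset of $Q^\circ$ of volume at least $|Q|/4$. Summing over these cubes gives $Y(h)\ge c_1$. ∎

**Lemma 2.** *Assume (C.1)–(C.3), and put $\tilde T(k)=n\int kgY$. For all $t>0$,*
$$\mathbb P\big\{|T(k)-\tilde T(k)|>\kappa t\,(\sqrt n\|k\|_2+\|k\|_\infty)\big\}\le\kappa e^{-t}.$$

*Proof.* Partition $\mathbb R^d$ into unit cubes $\Delta_i$. Let $B_i$ be the closed $2R$-neighbourhood of $\Delta_i$, and let $\mathcal F_i=\sigma(\mathbf X\setminus B_i)$. Let $T_i$ be the part of $T(k)$ with $u\in\Delta_i$, and put
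$$\tilde T_i=\int_{\Delta_i}\!\int(kg)(u-v)f(u)f(v)\,dv\,du,\qquad U_i=T_i-\tilde T_i .$$
Then $\sum_iU_i=T(k)-\tilde T(k)$.

If $w(u,\mathbf x)w(v,\mathbf x)>0$, no point of $\mathbf x$ lies within distance $R$ of $u$ or $v$. By (FR),
$$\lambda(v,\mathbf x)\lambda(u,\mathbf x\cup v)=\mu(u)\mu(v)g(u-v).$$
An $\mathcal F_i$-measurable variable is unchanged when points of $B_i$ are removed. So (2.1) gives $\mathbb E(U_i\mid\mathcal F_i)=0$. Moreover, $U_j$ depends only on the points within distance $5R$ of $\Delta_j$. It is thus $\mathcal F_i$-measurable when $\operatorname{dist}(\Delta_i,\Delta_j)>7R$.

A point in a pair with $w_{uv}>0$ has at most one other point within distance $R$. Hence $T_i$ has at most $\kappa$ nonzero terms. This gives $|T_i|\le\kappa\|k\|_\infty$ and, by (2.1) again,
$$\mathbb E(T_i^2\mid\mathcal F_i)\le\kappa\int_{\Delta_i\cap W}\int_Wk(u-v)^2\mu(u)\mu(v)\,dv\,du .$$
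By Cauchy–Schwarz, $\tilde T_i^2\le\kappa\|k\|_2^2\int_{B_i\cap W}\mu^4$.

Put $a=\sqrt n\|k\|_2+\|k\|_\infty$. By (C.3), $|U_i|\le\kappa a$ and $\mathbb E(U_i^2\mid\mathcal F_i)\le v_i$, with deterministic $v_i$ satisfying $\sum v_i\le\kappa a^2$. Therefore $\mathbb E(e^{xU_i}\mid\mathcal F_i)\le e^{x^2v_i}$ for $|x|\le1/(\kappa a)$.

Split the cubes into a bounded number of classes, with distances above $7R$ within each class. Conditioning on one $\mathcal F_i$ at a time gives $\mathbb E\exp\{\pm\sum U_i/(\kappa a)\}\le\kappa$ for the sum over a class. Markov's inequality and a union bound finish the proof. ∎

The next lemma is a quantitative form of the Wiener–Lévy theorem, proved by Wiener's localization argument.

**Lemma 3.** *Let $\theta\in C_c^\infty(\mathbb R^d)$, and let $y\in A^a$ be real with $y\ge c'>0$ on $\operatorname{supp}\theta$. Then $\theta\log y\in A^a$. Its norm is bounded in terms of $\theta,a,c'$ and $\|y\|_{A^a}$ in each of two cases:*

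*(a) $a>0$;*

*(b) $a=0$, $d\ge2$, $y$ and $\theta$ are radial, and $0\notin\operatorname{supp}\theta$.*

*Proof.* Take $\tau\in C_c^\infty$ equal to $1$ on the unit ball. For $h_0\in\operatorname{supp}\theta$, put
$$v(h)=\{y(h)/y(h_0)-1\}\,\tau\big((h-h_0)/\epsilon\big).$$
The $A^0$ norm is invariant under translations and dilations. Fourier inversion of $y$ therefore gives
$$\|v\|_{A^0}\le\frac1{c'}\int|\hat y(\xi)|\,\|\hat\tau(\cdot-\epsilon\xi)-\hat\tau\|_1\,d\xi\le\kappa\int|\hat y(\xi)|\min(1,\epsilon|\xi|)\,d\xi .$$
Choose $\epsilon$ so that this is at most $1/2$. In case (a), the choice depends only on the stated quantities.

Since $1+|\xi_1+\dots+\xi_m|\le m\max_i(1+|\xi_i|)$, we have $\|v^m\|_{A^a}\le m^{a+1}2^{1-m}\|v\|_{A^a}$. So the series for $\log(1+v)$ converges in $A^a$. On $B(h_0,\epsilon)$ we have $\log y=\log y(h_0)+\log(1+v)$. A partition of unity proves the first assertion and case (a).

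For (b), identify radial functions with their profiles. Take $\tau\in C_c^\infty(0,\infty)$ equal to $1$ on $\operatorname{supp}\theta$. By (A.2) and integration by parts, for every $m$,
$$\Big|\int\tau(\rho)J(\rho t)e^{2\pi ix\rho}d\rho\Big|\le\kappa_m(1+t)^{-(d-1)/2}\big(1+\big||x|-t\big|\big)^{-m}.\tag{A.3}$$
Since $y(\rho)=\int\hat y(\xi)J(\rho|\xi|)\,d\xi$, the profile $\tau y$ has norm at most $\kappa\|y\|_{A^0}$ in $A^{(d-1)/2}(\mathbb R)$. By case (a) in dimension one, the profile $L=\theta\log y$ is bounded in that space.

Finally, $L(|h|)=\int\hat L(x)\,\tau(|h|)e^{2\pi ix|h|}dx$. Apply (A.3) with $\tau(\rho)\rho^{d-1}$ in place of $\tau(\rho)$ and with $t=|\xi|$, and integrate over $\xi\in\mathbb R^d$. This shows that $\tau(|h|)e^{2\pi ix|h|}$ has norm at most $\kappa(1+|x|)^{(d-1)/2}$ in $A^0(\mathbb R^d)$, which proves (b). ∎

## Appendix B. Proof of the upper bounds in Theorems 1 and 2

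**Construction.** Let $\mathcal Y$ be the convex set of real functions $y$ with $\|y\|_A\le e^2\kappa_1$ and $y\ge e^{-2}c_1$ on $B$. Let $D(\psi,\psi')$ be the distance in $L^2(B)$ between the convex sets $g_\psi\mathcal Y$ and $g_{\psi'}\mathcal Y$.

If $D=D(\psi,\psi')>0$, there are a unit vector $k\in L^2(B)$ and a number $x$ such that
$$\langle k,\cdot\rangle\le x-D/2\ \text{ on }g_\psi\mathcal Y,\qquad\langle k,\cdot\rangle\ge x+D/2\ \text{ on }g_{\psi'}\mathcal Y .$$
To obtain $k$, normalize the element of least norm in the closure of $g_{\psi'}\mathcal Y-g_\psi\mathcal Y$. Put $k'=k\mathbf 1_{|k|\le\sqrt n}$, so that $\|k-k'\|_1\le n^{-1/2}$.

Say that $\psi'$ *beats* $\psi$ if $T(k')>nx$, and that $\psi$ beats $\psi'$ otherwise. We use one such test for each unordered pair, and decide arbitrarily when $D=0$.

Suppose that, on $\mathcal E$, the function $gY$ is within distance $\epsilon$ of $g_{\psi^\circ}\mathcal Y$. Since $gY$ is bounded, Lemma 2 gives, for every $\psi'$,
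$$\mathbb P(\mathcal E,\ \psi'\text{ beats }\psi^\circ)\le\kappa\exp\big[-\sqrt n\,\{D(\psi^\circ,\psi')/2-\epsilon\}/\kappa\big].\tag{B.1}$$

Given a finite grid in $\Psi$ and a norm, let $\operatorname{rad}(\psi^\circ)$ be the largest distance from $\psi^\circ$ to a grid point that beats it, or zero if there is none. Let $\hat\psi$ minimize $\operatorname{rad}$ over the grid. Of any two distinct grid points, one beats the other. Hence
$$\|\hat\psi-\psi^\circ\|\le\operatorname{rad}(\psi^\circ)\quad\text{for every grid point }\psi^\circ.\tag{B.2}$$

Fix a smooth cutoff $\theta$ supported in $B$ and equal to $1$ on $B(0,R)$.

**Sufficiency in Theorem 1.** We claim that $D_t=\inf_{|\psi-\psi'|\ge t}D(\psi,\psi')$ is positive for every $t>0$. Otherwise there are $\psi_m\to\psi$, $\psi_m'\to\psi'\ne\psi$ and $y_m,y_m'\in\mathcal Y$ such that $g_{\psi_m}y_m-g_{\psi'_m}y'_m\to0$ in $L^2(B)$.

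Along a subsequence, the measures $\hat y_m\,d\xi$ converge vaguely to a measure whose total variation integrates $(1+|\xi|)^{2s}$. Let $y$ be its inverse Fourier transform. The uniformly bounded functions $y_m$ converge to $y$ as distributions, and hence weakly in $L^2(B)$. Thus $y\ge e^{-2}c_1$ on $B$. After multiplication by a cutoff equal to $1$ on $B$, we may assume that $y\in A$. Define $y'$ in the same way.

Then $g_\psi y=g_{\psi'}y'$ almost everywhere on $B$. By Lemma 3,
$$(\psi-\psi')^\top\varphi=\theta\log y'-\theta\log y\in A,$$
which contradicts (4.1). This proves the claim.

Now fix a grid so fine that each $\psi$ has a grid point $\psi^\circ$ with $|\psi-\psi^\circ|\le t$ and $\kappa_1\|g_\psi-g_{\psi^\circ}\|_2\le D_t/4$. By (B.1), (B.2) and Lemma 1, $\sup\mathbb P(|\hat\psi-\psi|>2t)\to0$. Letting $t$ decrease slowly with $n$ gives the result. ∎

**Proof of Theorem 2(i).** First let $s>0$. For $y,y'\in\mathcal Y$,
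$$\theta\,(\psi-\psi')^\top\varphi=\theta\log\frac{y'}y+\theta\log\frac{g_\psi y}{g_{\psi'}y'}.$$
The first term is bounded in $A$ by Lemma 3(a). The second has $L^2$ norm at most $\kappa\|g_\psi y-g_{\psi'}y'\|_{L^2(B)}$. Since $\theta\varphi=\varphi$,
$$\|\psi-\psi'\|_n\le\kappa+\kappa\sqrt n\,D(\psi,\psi').\tag{B.3}$$

Take as grid a maximal $1$-separated subset of $\Psi$ for $\|\cdot\|_n$. Let $\psi^\circ$ be a grid point within distance $1$ of the true $\psi$. Write $(\psi-\psi^\circ)^\top\varphi=\chi_1+\chi_2$, with $\|\chi_1\|_A+\sqrt n\|\chi_2\|_2\le2$. Then $\|\chi_2\|_\infty\le\kappa$.

On $\mathcal E$ we have $e^{\chi_1}Y\in\mathcal Y$ by (A.1). Also $g_\psi Y=g_{\psi^\circ}e^{\chi_1}Y\,e^{\chi_2}$. So (B.1) holds with $\epsilon=\kappa/\sqrt n$, and (B.3) yields
$$\mathbb P(\mathcal E,\ \psi'\text{ beats }\psi^\circ)\le\kappa\exp(-\|\psi'-\psi^\circ\|_n/\kappa).$$
A ball of radius $j$ contains at most $(2j+1)^l$ grid points. Summing over the grid, and using (B.2) and Lemma 1, proves the bound.

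In the radial case, restrict $\mathcal Y$ to radial functions. The vectors $k$ are then radial, so $Y$ can be replaced by $\bar Y$. Averaging over rotations makes $\chi_1$ and $\chi_2$ radial. Take $\theta$ radial, supported in $B\setminus\{0\}$ and equal to $1$ on $\{\rho_0\le|h|\le R\}$. For small $\rho_0$, (C.6) gives $(1-\theta)\varphi_j\in A^0$. Lemma 3(b) then gives (B.3), and the rest is unchanged. ∎

## Appendix C. Proof of Theorem 3

**Bias.** Let $0<a\le\alpha$. Suppose that $\int q=1$ and $\int t^jq(t)\,dt=0$ for integers $1\le j<a$. By (A.2), each derivative of $J$ is $O((1+t)^{-(d-1)/2})$. For $\rho\in[3r_0/2,R]$ and $\delta\le r_0/6$, Taylor's formula gives
$$\Big|\int q(t)J\big((\rho+\delta t)|\xi|\big)dt-J(\rho|\xi|)\Big|\le\kappa\,\frac{\min\{1,(\delta|\xi|)^{\lceil a\rceil}\}}{(1+|\xi|)^{(d-1)/2}}\le\kappa\delta^a(1+|\xi|)^{2s}.$$
Integrating against $\hat Y$ and using Lemma 1, we obtain
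$$\Big|\int k_{q,\rho}Y-\bar Y(\rho)\Big|\le\kappa\delta^a.\tag{C.8}$$
Note also that $\|k_{q,\rho}\|_1\le\kappa$, and that $\|k_{q,\rho}\|_2^2$ and $\|k_{q,\rho}\|_\infty$ are at most $\kappa/\delta$.

**(i)** Let $|\rho-r|\le2\delta$. Almost everywhere, $g=\gamma$ on the support of $k_{q_-,\rho}$, and $g=1$ on that of $k_{q_+,\rho}$. We have $\delta^\alpha=(n\delta)^{-1/2}=\varepsilon_n$. By (C.8) and Lemma 2, with probability at least $1-\kappa e^{-t}$,
$$|T(k_{q_-,\rho})/n-\gamma\bar Y(\rho)|+|T(k_{q_+,\rho})/n-\bar Y(\rho)|\le\kappa t\varepsilon_n .$$
On $\mathcal E$ we have $\bar Y(\rho)\ge c_1$. Taking the ratio proves the bound for $\hat\gamma(\rho)$, and in particular for $\hat\gamma(r)$.

**(ii)** Apply (C.8) with $a=1/2$ to the indicator kernels. With $\tilde T$ in place of $T$, the criterion (3.1) is $O(n\sqrt\delta)$ whenever $|\rho-r|>2\delta$. At the grid point with $r\in[\rho,\rho+\delta)$, it is at least $n(c_1|\gamma-1|-\kappa\sqrt\delta)$ on $\mathcal E$.

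Lemmas 1 and 2 and a union bound give
$$\mathbb P(|\hat r-r|>2\delta)\le\kappa\delta^{-1}e^{-c/\varepsilon_n}.$$
At most five grid points lie within $2\delta$ of $r$, and the proof of (i) applies to each. Decreasing $c$ in the range of $t$ gives the claim.

**(iii)** We use Stein's method. Put $k=k_-/\gamma-k_+$ and $\sigma_n^2=n/\delta$, and define
$$S=\{T(k)-\tilde T(k)\}/\sigma_n,\qquad Z=V(k)/\sigma_n^2 .$$
By (C.8), $\tilde T(k)=O(n\delta^\alpha)=o(\sigma_n)$. By Lemma 2, $S$ is bounded in $L^2$.

The GNZ formula bounds the $m$th order intensity of $\mathbf X$ by $(M\bar\Phi)^m$, so $\mathbb EZ\le\kappa$. It also shows that $O_P(n\delta)$ pairs contribute to $T(k_+)$. Since $T(k_+)\ge c_1n/2$ with probability tending to one, Cauchy–Schwarz gives $1/Z=O_P(1)$.

Use the notation of Lemma 2, and write $j\sim i$ when $\operatorname{dist}(\Delta_i,\Delta_j)\le7R$. Let $U_i^*=\sum_{j\sim i}U_j$. Let $V_i^*$ be the part of $V(k)$ with $u\in\bigcup_{j\sim i}\Delta_j$. Then
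$$\mathbb E|U_i|\le\kappa,\qquad(U_i^*)^2+V_i^*\le\kappa\delta^{-2},$$
and the pair $(S-U_i^*/\sigma_n,\ Z-V_i^*/\sigma_n^2)$ is $\mathcal F_i$-measurable.

Let $F(x,z)=e^{itx}H(z)$, with $H$ Lipschitz and compactly supported. Conditional centering of $U_i$ and Taylor's formula give
$$\mathbb E\{SF(S,Z)\}=\frac{it}{\sigma_n^2}\,\mathbb E\Big\{F(S,Z)\sum_iU_iU_i^*\Big\}+O(n\delta^{-2}\sigma_n^{-3}).$$
The remainder is $O((n\delta)^{-1/2})$.

In $\sum_iU_iU_i^*$, the products involving the same unordered pair twice add up to $V(k)$. Every other product involves two distinct pairs or a factor $\tilde T_j$. For each $i$, these have total expected absolute value at most $\kappa\|k\|_1^2\le\kappa$. Hence $\mathbb E|\sum_iU_iU_i^*-V(k)|\le\kappa n=o(\sigma_n^2)$.

Every weak limit $(S_\infty,Z_\infty)$ therefore satisfies
$$\mathbb E\{(S_\infty-itZ_\infty)e^{itS_\infty}\mid Z_\infty\}=0 .$$
This is a differential equation for the conditional characteristic function, with solution $e^{-t^2Z_\infty/2}$. As $Z_\infty>0$ almost surely, $T(k)/\sqrt{V(k)}$ converges in law to $\mathcal N(0,1)$.

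Finally, $\hat\gamma(r)/\gamma=1+T(k)/T(k_+)\to1$ in probability, and $V(k)=V(k_-)/\gamma^2+V(k_+)$. Slutsky's lemma completes the proof. ∎

## Appendix D. Proof of the lower bounds in Theorems 1 and 2

Fix a large cube $Q$ and a smooth function $\mu_0:Q\to[0,1]$. We require $\mu_0$ to vanish within distance $R$ of $\partial Q$ and to equal $1$ on $97\%$ of $Q$. Cover $98\%$ of $W$ by at most $n$ disjoint translates of $Q$, called cells.

For $\mathbf x=\{u_1,\dots,u_N\}\subset Q$, write
$$F_\psi(\mathbf x)=\prod_i\mu_0(u_i)\,\Phi_\psi(u_i,\{u_1,\dots,u_{i-1}\}),\qquad\Sigma_\chi(\mathbf x)=\sum_{i<j}\chi(u_i-u_j).$$
By Cauchy–Schwarz, for any fixed $\kappa'$,
$$\int(\kappa')^N\Sigma_\chi^2\,d\mathsf L\le\kappa\|\chi\|_2^2.\tag{D.1}$$

For $j=0,1$, let $\zeta_j\ge0$ be a measurable random field. Put
$$m_j(\mathbf x)=\mathbb E\prod_{u\in\mathbf x}\zeta_j(u),\qquad p_j=m_jF_{\psi_j},\qquad\mathcal Z_j=\int F_{\psi_j}(\mathbf x)\prod_{u\in\mathbf x}\zeta_j(u)\,\mathsf L(d\mathbf x).$$
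Assume that $\mathbb E\mathcal Z_j=\int p_j\,d\mathsf L$ is finite. Let $\tilde{\mathbb P}_j$ be the law of $\zeta_j$ reweighted by $\mathcal Z_j/\mathbb E\mathcal Z_j$.

**Lemma 4.** *There is $\kappa_2$, independent of $M$, such that $\psi_0$ and $\psi_1$ are confounded whenever the following hold:*

*(a) $n\int(\sqrt{p_0}-\sqrt{p_1})^2d\mathsf L\le1/100$;*

*(b) for $j=0,1$, $\ \tilde{\mathbb E}_j\big(\|\mu_0\zeta_j\|^2_{H^s}+\int_Q\zeta_j^4\big)\le M/\kappa_2$ and $\sup_{u\in Q}\tilde{\mathbb P}_j(\zeta_j(u)<1/M)\le10^{-3}$.*

*Proof.* Under hypothesis $j$, give each cell an independent translated copy of the trend $\mu_0\zeta_j$, with $\zeta_j\sim\tilde{\mathbb P}_j$. Put $\mu=0$ elsewhere. By (b) and Markov's inequality, this trend satisfies (C.3) with probability at least $0.95$.

By (FR), the patterns in different cells are independent. The reweighting cancels the normalizing constant in (2.2), so each has density $\bar p_j=p_j/\int p_j\,d\mathsf L$. Since $p_j(\emptyset)=1$, we have $\int p_j\,d\mathsf L\ge1$. Therefore
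$$\|\sqrt{\bar p_0}-\sqrt{\bar p_1}\|_2\le2\|\sqrt{p_0}-\sqrt{p_1}\|_2 .$$

Squared Hellinger distances are subadditive over products. By (a), the two laws of $\mathbf X$ are thus within $0.2$ in total variation. Any test has average error at least $0.4$ under one of them. It then has error at least $1/3$ for some admissible trend. ∎

**Proof of Theorem 2(ii).** Write $(\psi_0-\psi_1)^\top\varphi=\chi_1+\chi_2$, with both terms real and even and $\|\chi_1\|_A+\sqrt n\|\chi_2\|_2\le2c\le1$. Define covariance functions by
$$\hat C_1=\max(\hat\chi_1,0),\qquad\hat C_0=\max(-\hat\chi_1,0).\tag{D.2}$$
Then $C_1-C_0=\chi_1$ and $\|C_j\|_A\le2c$.

Let $G_j$ be a measurable centred stationary Gaussian field with covariance $C_j$, and put $\zeta_j=\exp\{G_j-C_j(0)/2\}$. Then $m_j=\exp\Sigma_{C_j}$, and so
$$p_1=p_0\exp(-\Sigma_{\chi_2}).$$

Divide $Q$ into a fixed number $N_0$ of sets of diameter at most $c_0$. By (C.5),
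$$\Sigma_{\psi_j^\top\varphi}\le-\tfrac12c_0\,(N^2/N_0-N),\qquad\text{while}\qquad\Sigma_{C_j}\le cN^2 .$$
For $c\le c_0/(2N_0)$, it follows that $p_j\le e^{c_0N/2}$. By (D.1),
$$n\int(\sqrt{p_0}-\sqrt{p_1})^2d\mathsf L\le n\int e^{c_0N/2}\,\Sigma_{\chi_2}^2\,d\mathsf L\le\kappa c^2 .$$
This gives (a) for small $c$.

For (b), note that weighting the law of $G_j$ by $\exp\sum_{u\in\mathbf x}G_j(u)$ shifts its mean by $a_{\mathbf x}=\sum_{u\in\mathbf x}C_j(\cdot-u)$, where $\|a_{\mathbf x}\|_A\le N$. So $\tilde{\mathbb P}_j$ is the law of $e^{a_{\mathbf x}}\zeta_j$, with $\mathbf x\sim\bar p_j$ independent of the unweighted field $\zeta_j$. Since $\bar p_j\le e^{c_0N/2}$, the expectation of $e^{4N}$ is bounded. Hence $\tilde{\mathbb E}_j\zeta_j(u)^4$ and $\tilde{\mathbb E}_j\zeta_j(u)^{-1}$ are bounded.

Let $\Gamma_j$ be the spectral measure of $\mathbb E\zeta_j(u)\zeta_j(v)$. Then $\mathbb E|\widehat{\mu_0\zeta_j}|^2=|\hat\mu_0|^2*\Gamma_j$, and so
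$$\mathbb E\|\mu_0\zeta_j\|_{H^s}^2\le\|\mu_0\|_{H^s}^2\int(1+|\xi|)^{2s}\,\Gamma_j(d\xi).\tag{D.3}$$
Here $\mathbb E\zeta_j(u)\zeta_j(v)=e^{C_j(u-v)}$, so the last integral is at most $e^{\|C_j\|_A}$. By (A.1), the factor $e^{a_{\mathbf x}}$ multiplies the $H^s$ norm by at most $e^N$. Thus (b) holds for large $M$, and Lemma 4 applies. ∎

**Necessity in Theorem 1.** Suppose that $b^\top\varphi\in A$ for some $b\ne0$. Then $\|\epsilon b\|_n\le\epsilon\|b^\top\varphi\|_A$ for every $n$. Take $\psi_0$ in the interior of $\Psi$ and $\epsilon$ small. By Theorem 2(ii), $\psi_0$ and $\psi_0+\epsilon b$ are confounded for all large $n$. ∎

## Appendix E. Proof of Theorem 4

We apply Lemma 4 with fields bounded by $2$. Then $1\le\mathcal Z_j\le\kappa$, so $\tilde{\mathbb P}_j$ has a bounded density with respect to the law of $\zeta_j$.

**(i)** Let $\psi_1=\psi_0-\epsilon$, with $0\le\epsilon\le c\delta^\alpha$ and $\delta=n^{-1/(2\alpha+1)}$. Write $\epsilon\varphi=\chi_1+\chi_2$, where $\hat\chi_1=\epsilon\hat\varphi\,\mathbf 1_{|\xi|\le1/\delta}$, and define $C_j$ by (D.2).

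The indicator of a ball satisfies $|\hat\varphi(\xi)|\le\kappa(1+|\xi|)^{-(d+1)/2}$. Plancherel's identity and the Hausdorff–Young bound $\|C_j\|_6\le\|\hat C_j\|_{6/5}$ give
$$\|C_j\|_A\le\kappa c,\qquad\|\chi_2\|_2^2\le\kappa\epsilon^2\delta,\qquad\|C_j\|_2\le\kappa\epsilon,\qquad\|C_j\|_6^6\le\kappa\epsilon^6\delta^{3-2d}.\tag{E.1}$$
Take $c$ so small that $\|C_j\|_A\le1/16$. With $G_j$ as in Appendix D, set
$$\zeta_j=1+\tfrac14e^{8C_j(0)}\sin(4G_j)\in[\tfrac12,\tfrac32].$$
Then $\mathbb E\zeta_j(u)\zeta_j(v)=1+\frac1{16}\sinh\{16C_j(u-v)\}$. So (D.3) gives condition (b).

Writing the sines as complex exponentials gives
$$m_j(\mathbf x)=\sum_{\mathbf y\subset\mathbf x}\ \sum_{\sigma\in\{\pm1\}^{\mathbf y}}\Big(\prod_{u\in\mathbf y}\frac{\sigma_u}{8i}\Big)e^{-L},\qquad L=16\sum_{\{u,v\}\subset\mathbf y}\sigma_u\sigma_vC_j(u-v).$$
Positive definiteness gives $L\ge-N/2$. Hence $e^{-L}=1-L+L^2/2+O(e^{N/2}|L|^3)$.

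A monomial survives the sum over $\sigma$ only if every point of $\mathbf y$ occurs in it an odd number of times. The constant term thus contributes $1$, and the linear term contributes $\Sigma_{C_j}$. The quadratic term contributes only products over two disjoint pairs. Therefore $m_j=1+\Sigma_{C_j}+E_j$, where, with $P,P'$ running over the pairs in $\mathbf x$,
$$|E_j|\le\kappa^N\Big(\sum_{P\cap P'=\emptyset}|C_j(P)C_j(P')|+\sum_P|C_j(P)|^3\Big).$$

Since $0\le\Sigma_\varphi\le N^2$ and $C_1-C_0-\epsilon\varphi=-\chi_2$,
$$|m_1e^{-\epsilon\Sigma_\varphi}-m_0|\le|\Sigma_{\chi_2}|+\epsilon^2N^4+\epsilon N^2|\Sigma_{C_1}|+|E_0|+|E_1|.$$
Also $F_{\psi_0}\le1$ and $m_0\ge2^{-N}$, so
$$(\sqrt{p_1}-\sqrt{p_0})^2\le2^N(m_1e^{-\epsilon\Sigma_\varphi}-m_0)^2 .$$
Integrating as in (D.1) and using (E.1), we get
$$n\int(\sqrt{p_1}-\sqrt{p_0})^2d\mathsf L\le\kappa n\big(\epsilon^2\delta+\epsilon^4+\epsilon^6\delta^{3-2d}\big)\le\kappa\big(c^2+c^4\delta^{2\alpha-1}+c^6\delta^{8s}\big).$$
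As $\alpha\ge1/2$, condition (a) holds for small $c$.

**(ii)** We use the representation of Widom and Rowlinson (1970). Let $v=|B(0,r)|$, and let $\Pi$ be a Poisson process of intensity $\epsilon$. Take $\psi_0=\psi$, $\psi_1=\psi+\epsilon$, $\zeta_1=1$ and
$$\zeta_0(u)=e^{\epsilon v}\,\mathbf 1\{\Pi\cap B(u,r)=\emptyset\}.$$
Then
$$m_0(\mathbf x)=\exp\Big\{\epsilon\Big(Nv-\Big|\bigcup_{u\in\mathbf x}B(u,r)\Big|\Big)\Big\},$$
so $p_0=p_1$. For small $\epsilon$ we have $\zeta_0\le2$ and $\tilde{\mathbb P}_0(\zeta_0(u)<1)\le\kappa\epsilon\le10^{-3}$. Lemma 4 applies. ∎
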